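# Black hole inspirals in shift-symmetric Einstein-scalar-Gauss-Bonnet gravity at 2.5PN order

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of black hole binaries in shift-symmetric Einstein-scalar-Gauss-Bonnet gravity find an inspiral that is faster than in general relativity, though by less than the second post-Newtonian (2PN) prediction. That prediction is incomplete, because the energy flux has been known only to 1.5PN order. We complete the flux and the gravitational wave phase through 2.5PN order, at leading order in the coupling, for non-spinning quasi-circular binaries of any mass ratio. The main new ingredients are the scalar dipole at relative 3PN order, the scalar quadrupole at relative 2PN order, and the scalar flux through the horizons. We check the dipole against black hole perturbation theory at both extremes of the mass ratio. The previously missing terms are small for comparable masses, but supply about 40% of the 2PN coefficient for very asymmetric binaries in the late inspiral. The series predicts a faster inspiral than in general relativity for every mass ratio when $Mf<0.020$. It changes sign below the Schwarzschild last stable orbit frequency only for mass ratios $q\lesssim1.26$, although this threshold is sensitive to higher orders.

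## I. Introduction

The phase of a gravitational wave (GW) signal records how quickly a binary loses energy and how tightly it is bound. Both change if gravity contains an additional light field. A standard example is shift-symmetric Einstein-scalar-Gauss-Bonnet (EsGB) gravity. Its black holes (BHs) carry scalar charge [1], so binaries emit dipole radiation at $-1$PN order relative to the quadrupole flux of general relativity (GR) [2].

Corman, Aresté Saló and Clough [3] evolved a GW150914-like binary in this theory. It merged earlier than in GR, but the dephasing was less than half of their 2PN estimate. They traced the reduction to the larger energy needed to raise the orbital frequency, and asked for which masses and frequencies the inspiral changes from faster to slower than in GR. Longer equal-mass simulations by Lara et al. [4] also give an earlier merger.

The PN side of this comparison is unfinished. At low orders it is inherited from scalar-tensor theory, once the BH charges are specified [5]. The conservative dynamics is known to 3PN order [6] and the tensor waveform to 2PN order [7,8]. The total flux, however, is known only to 1.5PN order [9], and a recent independent calculation of the scalar flux stops at 1PN [10]. The obstacle is that the dipole must be computed one order beyond everything else. Current waveform models and constraints therefore use a partial 2PN term [11–13]. Higher orders of the scalar flux are available for a test charge orbiting a BH [14].

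Here we obtain the complete 2PN and 2.5PN terms, at leading order in the coupling and for arbitrary masses. The calculation can be done by hand because harmonic coordinates are themselves solutions of the scalar wave equation. The hardest part of the 3PN dipole is thus already contained in the known GR trajectories, and the remaining integrals are elementary. The results are the scalar flux (17), the change in the chirp rate (25), and the phase (26)–(27).

We set $G=c=1$ and use signature $-+++$. Letters $a,b,\dots$ label spacetime indices and $i,j,\dots$ spatial ones. A "relative" PN order is counted from the leading term of the quantity concerned.

## II. EsGB theory

We adopt the normalization of Ref. [3],

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-(\nabla\phi)^2+2\lambda\phi\,\mathcal G\right],\tag{1}$$

where $\mathcal G$ is the Gauss-Bonnet scalar and $\phi\to0$ at infinity. To first order in $\lambda$, a BH of mass $m$ has

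$$\phi=\frac{2\lambda}{m}\left(\frac1r+\frac m{r^2}+\frac{4m^2}{3r^3}\right).\tag{2}$$

In a binary, each BH is represented by a particle whose mass depends on $\varphi=\phi/\sqrt2$ [5], with

$$\alpha_A\equiv\frac{d\ln m_A}{d\varphi}=-\frac{\sqrt2\,\lambda}{m_A^2}+O(\lambda^3).\tag{3}$$

We compute the phase to $O(\lambda^2)$. Higher derivatives of $\ln m_A$ do not enter at this order. The scalar flux requires only the $O(\lambda)$ field, which obeys a linear equation on the spacetime of the GR binary:

$$\Box_g\varphi=4\pi\sum_A\alpha_Am_A\int\frac{\delta^4(x-y_A)}{\sqrt{-g}}\,d\tau_A-\frac{\lambda}{\sqrt2}\,\mathcal G.\tag{4}$$

Power counting would allow two effects besides the point charges to enter the dipole at relative 3PN order. Both vanish.

The first is the last term of Eq. (4). In terms of the Newtonian potential $U$, its leading part is

$$\mathcal G=8\,\partial_i\partial_j\left(\delta_{ij}\,\partial_kU\partial_kU-\partial_iU\partial_jU\right).$$

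This double divergence has no monopole or dipole moment (cf. [2]). It changes the higher moments only at relative 3PN order, which we do not need.

The second is a dipole induced in one BH by the scalar field of the other. It is absent because the static scalar Love numbers of a Schwarzschild BH are zero [15]. Worldline operators linear in $\varphi$ with at most two derivatives are total derivatives or vanish by the field equations, so there are no further parameters at this order.

## III. Formulation and methods

Let $M=m_1+m_2$, $X_A=m_A/M$ and $\nu=X_1X_2$. The orbital frequency is $\Omega$, the GW frequency is $f=\Omega/\pi$, and $x=(M\Omega)^{2/3}$. We use harmonic coordinates in the center-of-mass frame, with $\mathbf r=\mathbf y_1-\mathbf y_2=r\mathbf n$. When computing the contribution of body 1 we abbreviate $X=X_1$ and $Z=1-X$.

### A. Reduction to a homogeneous wave equation

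We use the Green function method familiar from BH perturbation theory [16]. For $m>0$ and even $\ell+m$, define the regular flat-space wave

$$\psi_{\ell m}=e^{im\Omega t}\,\frac{(2\ell+1)!!}{(m\Omega)^\ell}\,j_\ell(m\Omega|\mathbf x|)\,\frac{Y^*_{\ell m}}{Y_{\ell m}(\pi/2,0)}.$$

Let $\Psi_{\ell m}$ solve $\Box_g\Psi=0$ on the binary spacetime, with the same outgoing radiation as $\psi_{\ell m}$. Green's identity expresses the emitted amplitude as the integral of $\Psi_{\ell m}$ against the source in Eq. (4). The scalar flux at infinity is therefore

$$\mathcal F_S=\sum_{\ell,m}w_{\ell m}\Omega^{2\ell+2}\Big|\sum_A\alpha_Am_Az_A\Psi_{\ell m}(y_A)\Big|^2,\qquad w_{\ell m}=\frac{8\pi m^{2\ell+2}|Y_{\ell m}(\pi/2,0)|^2}{[(2\ell+1)!!]^2},\tag{5}$$

where $z_A=d\tau_A/dt$. The weights needed are

$$w_{11}=\tfrac13,\quad w_{22}=\tfrac{16}{15},\quad w_{33}=\tfrac{729}{280},\quad w_{31}=\tfrac1{4200},\quad w_{44}+w_{42}=\tfrac{114752}{19845}.$$

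The $m=0$ modes vary only on the inspiral timescale and are negligible. Apart from tails, we need $\ell=1,2,3,4$ at relative PN orders $3,2,1,0$.

With $h^{ab}=\sqrt{-g}\,g^{ab}-\eta^{ab}$, the wave equation is $\Box_\eta\Psi=-h^{ab}\partial_a\partial_b\Psi$. Write its near-zone solution as $\psi+\delta\psi$. Inserting the PN metric in $d=3+\epsilon$ spatial dimensions [17,18], and using $\Box_\eta\psi=0$, gives

$$\Box_\eta\delta\psi=(4U+8U^2)\,\psi_{,tt}+8(U_i+2R_i+2UU_i)\,\psi_{,ti}+4W_{ij}\,\psi_{,ij}.\tag{6}$$

In the notation of Ref. [18], $U=V/\kappa$, $U_i=V_i$, $R_i=\hat R_i$ and $W_{ij}=\hat W_{ij}$, where $\kappa=2(d-2)/(d-1)$. Their sources are given in Appendix A.

The leading part of $\psi_{11}$ is linear in $\mathbf x$, so $\psi_{11,ij}$ is already of relative 1PN order. As a result $\delta\psi$ starts at 2PN, and higher potentials and a second iteration start at 4PN. Equation (6) thus determines the dipole through 3PN. It also determines the quadrupole through 2PN.

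### B. Wave-zone effects

Scattering off the total mass multiplies each term of Eq. (5) by the Coulomb factor [19]

$$S_{\ell m}=e^{2\pi k}\frac{|\Gamma(\ell+1+2ik)|^2}{(\ell!)^2}=1+2\pi k+O(k^2),\qquad k=m\Omega(M+E),\tag{7}$$

where $E$ is the binding energy. For the dipole we also need the next term, $(4+4\pi^2/3)k^2$, and a further correction of order $M^2\Omega^2$. This correction depends only on the total mass [20], so it can be found from a single Schwarzschild BH. We derive it in Appendix B.

The remaining odd powers of $1/c$ come from radiation reaction and from one scattering off a multipole other than the mass. These have no logarithmic kernel [9,17], so at fixed $r$ they are odd powers of $\Omega$. Reversing the orbit complex-conjugates the amplitude, and these terms are therefore imaginary.

They start at relative 2.5PN order in the dipole. They start at relative 1.5PN order in the other scalar modes and in the $O(\lambda^2)$ tensor modes. They affect the flux only together with a second odd factor, at relative 4PN and 3PN order respectively. Double scatterings involving a multipole other than the mass start at those same orders. Equation (7), which also applies to tensor modes, thus supplies all the half-integer terms that we need.

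### C. The GR orbit

The 3PN circular orbit is given by [17,21]

$$\frac Mr=x\Big\{1+\big(1-\tfrac\nu3\big)x+\big(1-\tfrac{65}{12}\nu\big)x^2+\Big[1-\Big(\tfrac{2203}{2520}+\tfrac{41\pi^2}{192}+\tfrac{22}3(XL_1+ZL_2)\Big)\nu+\tfrac{229}{36}\nu^2+\tfrac{\nu^3}{81}\Big]x^3\Big\},$$

$$\frac{|\mathbf y_1|}{r}=Z+3\nu(X-Z)\frac{M^2}{r^2}+\nu\Big[\tfrac{22}3(X^2L_1-Z^2L_2)-(X-Z)\big(\tfrac{7211}{1260}+\nu\big)\Big]\frac{M^3}{r^3},$$

where $L_A=\ln(r/r'_A)$ and the $r'_A$ are gauge constants.

The worldline entering the $d$-dimensional field equations is displaced from $\mathbf y_1$ by [18]

$$\tfrac{11}3m_1^2\left(-2P+2L_1-\tfrac{327}{1540}\right)\ddot{\mathbf y}_1,\qquad P=-\frac1{2\epsilon}+\ln\frac{r\sqrt{4\pi e^{\gamma_E}}}{\ell_0},$$

where $\ell_0$ is the regularization length. Combining the three expressions, its radius is $Y_1=ZMB/x$, with

$$B=1+\big(\tfrac\nu3-1\big)x+\big(3X-\tfrac54\nu+\tfrac{\nu^2}9\big)x^2+\Big[-\tfrac{35}{18}X+\big(\tfrac{41\pi^2}{192}-\tfrac{119}{24}-2X\big)\nu+\tfrac{11}{12}\nu^2+\tfrac2{81}\nu^3+\tfrac{22}3X^2P\Big]x^3.\tag{8}$$

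The constants $r'_A$ have cancelled. The redshift is [22]

$$z_1=1+\tfrac12(\nu-3Z)x-\Big[\tfrac38\nu-\tfrac5{24}\nu^2+\big(\tfrac98+\tfrac\nu4\big)Z\Big]x^2-\tfrac1{16}\Big[27\nu+19\nu^2-\nu^3+(27-38\nu+\nu^2)Z\Big]x^3.\tag{9}$$

## IV. Definition of dephasing and mass

We compare binaries with the same $m_A$, the ADM masses the BHs would have in isolation, and the same observed frequency. Our $x$ therefore does not contain the effective gravitational constant $1+\alpha_1\alpha_2$ that is often absorbed into it.

As usual, we assume adiabatic energy balance,

$$\frac{dE}{dx}\,\dot x=-\mathcal F=-(\mathcal F_T+\mathcal F_S+\mathcal F_H),$$

where $\mathcal F_T$ is the tensor flux and $\mathcal F_H$ is the scalar flux into the horizons. Absorption changes the masses by a fraction $O(\lambda^2x^3)$, which is a 3PN effect on the phase. We define

$$\frac{\dot x}{\dot x_{\rm GR}}-1=\frac{\delta\mathcal F}{\mathcal F_{\rm GR}}-\frac{\delta E'}{E'_{\rm GR}}\equiv\zeta\,\mathcal R(x,\nu),\qquad\zeta=\frac{5\lambda^2}{48M^4\nu^4}.\tag{10}$$

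Here $\delta$ denotes the $O(\lambda^2)$ part at fixed $x$. The inspiral is faster than in GR when $\mathcal R>0$.

Let $\mathcal F_N=\frac{32}5\nu^2x^5$ and $\mathcal T=-2E'_{\rm GR}\mathcal F_N/(M\nu\mathcal F_{\rm GR})$. The GW phase accumulated between two frequencies differs from its GR value by

$$\Delta\Phi=-\frac{5\zeta}{32\nu}\int x^{-7/2}\,\mathcal T\,\mathcal R\,dx.\tag{11}$$

## V. Results

### A. Scalar flux at infinity

Appendices A and B give the dipole solution of Eq. (6), including the wave-zone correction:

$$\frac{\delta\psi_{11}(y_1)}{Y_1}=-(1+2X)M\Omega^2r+\Big[\tfrac{1031}{150}-\tfrac{47}{15}X+\tfrac{32}9X^2-\tfrac75X^3-\tfrac{38}{15}\Lambda-\tfrac{22}3X^2P\Big]x^3,\tag{12}$$

where $\Lambda=\gamma_E+\ln(2\sqrt x)$. The pole in Eq. (12) cancels the one in Eq. (8). For the quadrupole,

$$\delta\psi_{22}(y_1)=M^2Z\left(4X^2-\tfrac83-\tfrac13Z-\tfrac83X\right).\tag{13}$$

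We add the flat-space values, which with $v=\Omega Y_1$ are

$$\psi_{11}=Y_1\big(1-\tfrac{v^2}{10}+\tfrac{v^4}{280}-\tfrac{v^6}{15120}\big),\quad\psi_{22}=Y_1^2\big(1-\tfrac27v^2+\tfrac2{63}v^4\big),\quad\psi_{3m}=Y_1^3\big(1-\tfrac{m^2v^2}{18}\big),\quad\psi_{4m}=Y_1^4.$$

Multiplying by Eq. (9) and using $Z^2=Z-\nu$, Eq. (5) becomes

$$\begin{aligned}\frac{\mathcal F_S}{\nu^2x^4}={}&\tfrac13S_{11}\big[\alpha_1\mathcal D(X_1)-\alpha_2\mathcal D(X_2)\big]^2+\tfrac{16}{15}x\,S_{22}\big[\alpha_1\mathcal Q(X_1)+\alpha_2\mathcal Q(X_2)\big]^2\\&+x^2\sum_{m=1,3}w_{3m}S_{3m}\big[\alpha_1\mathcal O_m(X_1)-\alpha_2\mathcal O_m(X_2)\big]^2+\tfrac{114752}{19845}x^3\big[\alpha_1X_2^3+\alpha_2X_1^3\big]^2.\end{aligned}\tag{14}$$

The dipole amplitude is

$$\begin{aligned}\mathcal D(X)={}&1+\big(-1+\tfrac{14}{15}\nu-\tfrac85Z\big)x+\Big[-\tfrac{361}{140}\nu+\tfrac{403}{630}\nu^2-\tfrac{6+37\nu}{35}Z\Big]x^2\\&+\Big[\tfrac{2239}{225}-\tfrac{38}{15}\Lambda+\big(\tfrac{41\pi^2}{192}-\tfrac{11213}{945}\big)\nu-\tfrac{694}{315}\nu^2+\tfrac{2027}{5670}\nu^3-\big(\tfrac{757}{945}-\tfrac{11327}{1890}\nu+\tfrac{407}{630}\nu^2\big)Z\Big]x^3,\end{aligned}\tag{15}$$

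and the quadrupole and octupole amplitudes are

$$\begin{aligned}\mathcal Q(X)={}&Z+\Big[\tfrac{25}{14}\nu-\big(\tfrac{53}{14}-\tfrac{61}{42}\nu\big)Z\Big]x+\Big[-\tfrac43-\tfrac{745}{504}\nu+\tfrac{571}{252}\nu^2+\big(\tfrac{1417}{504}-\tfrac{471}{56}\nu+\tfrac{103}{72}\nu^2\big)Z\Big]x^2,\\\mathcal O_m(X)={}&Z^2\Big[1-\big(3-\tfrac32\nu+\tfrac32Z+\tfrac{m^2}{18}Z^2\big)x\Big].\end{aligned}\tag{16}$$

These expressions hold for any two weakly charged point masses. For the BH charges (3) they give

$$\mathcal F_S=\mathcal F_N\,\frac\zeta x\sum_{n=0}^7s_nx^{n/2},\tag{17}$$

with $s_1=0$ and

$$\begin{aligned}s_0&=1-4\nu,\qquad s_2=-2+\tfrac{20}3\nu+\tfrac{128}{15}\nu^2,\qquad s_3=2\pi(1-4\nu),\\s_4&=-10+\tfrac{347}6\nu-\tfrac{1775}{21}\nu^2-12\nu^3,\qquad s_5=\pi\big(\tfrac{12}5-\tfrac{391}{15}\nu+\tfrac{236}3\nu^2\big),\\s_6&=\tfrac{1331}{75}-\tfrac{24319}{450}\nu-\tfrac{15853}{135}\nu^2+\tfrac{630422}{2835}\nu^3+\tfrac{968}{81}\nu^4+(1-4\nu)\big(\tfrac{4\pi^2}3+\tfrac{41\pi^2}{96}\nu-\tfrac{76}{15}\Lambda\big),\\s_7&=\pi\big(-\tfrac{521}{14}+\tfrac{5529}{28}\nu-\tfrac{11791}{60}\nu^2-\tfrac{5399}{21}\nu^3\big).\end{aligned}$$

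The mass-ratio dependence of $s_6$ and $s_7$ is new.

### B. Horizon flux

Body 1 sits in a scalar gradient $\mathbf g$ of magnitude $|\alpha_2|m_2/r^2$, which rotates at frequency $\Omega$. Since the BH falls freely, its own hair adds no dipole at this order.

The regular static solution around it is $\varphi=(r_S-m_1)\,\mathbf g\cdot\hat{\mathbf x}$, where $r_S$ is the areal radius. The absorbed power is $\frac1{4\pi}\oint\dot\varphi^2dA=\frac43m_1^4\Omega^2g^2$. Adding the two BHs,

$$\mathcal F_H=\tfrac43\nu^2x^7\big(X_1^2\alpha_2^2+X_2^2\alpha_1^2\big)=4\mathcal F_N\,\zeta x^2\big(1-6\nu+9\nu^2-2\nu^3\big).\tag{18}$$

This is a 2PN term, and it survives for equal masses. Its corrections are smaller by a factor of $x$.

### C. Binding energy and tensor flux

Explicit Gauss-Bonnet terms enter these quantities at 3PN order [5,11,23]. We can therefore use the scalar-tensor results of Ref. [8], whose parameters reduce to $\gamma=-2\alpha_1\alpha_2$ and $\delta_A=\alpha_A^2$. Define

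$$a=\alpha_1\alpha_2,\qquad\sigma_\pm=X_1\alpha_1^2+X_2\alpha_2^2\pm2\nu(\alpha_1^2+\alpha_2^2).$$

For BHs, $(a,\sigma_+,\sigma_-)=\frac{96}5\zeta\nu\,(\nu,\;3-11\nu+4\nu^2,\;-1+5\nu-4\nu^2)$. Expressed in our $x$, the correction to the energy is

$$\delta E=-\frac{M\nu x}2\Big\{a\Big[\tfrac23+\tfrac{3-\nu}9x+\tfrac{31-31\nu-\nu^2}{12}x^2\Big]+\tfrac13\sigma_+x^2\Big\}.\tag{19}$$

The tensor modes are proportional to $M\nu\tilde x\hat H_{\ell m}(\tilde x)$, with $\tilde x=(1+a)^{2/3}x$. Their integer-order corrections are [8]

$$\delta\hat H_{22}=\tfrac43ax+\Big[\tfrac{2+148\nu}{21}a+\tfrac13\sigma_-\Big]x^2,\qquad\frac{\delta\hat H_{21}}{\hat H_{21}}=-ax,\qquad\frac{\delta\hat H_{31}}{\hat H_{31}}=\frac{\delta\hat H_{33}}{\hat H_{33}}=2ax.\tag{20}$$

In GR, $\hat H_{22}=1+(55\nu-107)x/42+\dots$. The $(2,1)$ mode carries a fraction $(1-4\nu)x/36$ of $\mathcal F_N$, and the $(3,1)$ and $(3,3)$ modes together carry $1367(1-4\nu)x/1008$. The GR totals are [17]

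$$E_{\rm GR}=-\frac{M\nu x}2\Big\{1-\tfrac{9+\nu}{12}x-\tfrac{81-57\nu+\nu^2}{24}x^2-\Big[\tfrac{675}{64}-\big(\tfrac{34445}{576}-\tfrac{205\pi^2}{96}\big)\nu+\tfrac{155}{96}\nu^2+\tfrac{35}{5184}\nu^3\Big]x^3\Big\},\tag{21}$$

$$\begin{aligned}\frac{\mathcal F_{\rm GR}}{\mathcal F_N}={}&1-\big(\tfrac{1247}{336}+\tfrac{35}{12}\nu\big)x+4\pi x^{3/2}-\big(\tfrac{44711}{9072}-\tfrac{9271}{504}\nu-\tfrac{65}{18}\nu^2\big)x^2-\pi\big(\tfrac{8191}{672}+\tfrac{583}{24}\nu\big)x^{5/2}\\&+\Big[\tfrac{6643739519}{69854400}+\tfrac{16\pi^2}3-\tfrac{1712}{105}(\Lambda+\ln2)+\big(\tfrac{41\pi^2}{48}-\tfrac{134543}{7776}\big)\nu-\tfrac{94403}{3024}\nu^2-\tfrac{775}{324}\nu^3\Big]x^3\\&-\pi\big(\tfrac{16285}{504}-\tfrac{214745}{1728}\nu-\tfrac{193385}{3024}\nu^2\big)x^{7/2}.\end{aligned}\tag{22}$$

Squaring the modes and attaching the factors (7), we obtain

$$\begin{aligned}\frac{\delta\mathcal F_T}{\mathcal F_N}={}&a\Big[\tfrac43-\big(\tfrac{799}{168}+\tfrac{35}6\nu\big)x+\tfrac{16\pi}3x^{3/2}-\big(\tfrac{97819}{6804}-\tfrac{8536}{189}\nu-\tfrac{260}{27}\nu^2\big)x^2\\&\quad-\pi\big(\tfrac{4607}{336}+\tfrac{583}{12}\nu\big)x^{5/2}\Big]+\tfrac23\sigma_-x^2.\end{aligned}\tag{23}$$

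### D. Chirp rate and phase

All the ingredients of Eq. (10) are now known exactly through 2.5PN order. Write

$$\mathcal R=\frac1x\sum_{n=0}^7\mathcal R_nx^{n/2},\qquad\mathcal T\mathcal R=\frac1x\sum_{n=0}^7c_nx^{n/2}.\tag{24}$$

The $n=1$ terms vanish. Dividing the series, and quoting the longer coefficients as decimals, gives

$$\begin{aligned}\mathcal R_0&=1-4\nu,\qquad\mathcal R_2=\tfrac{575}{336}-\tfrac{221}{42}\nu+\tfrac{29}3\nu^2,\qquad\mathcal R_3=-2\pi(1-4\nu),\\\mathcal R_4&=1.2797+5.1874\nu-69.8363\nu^2-41.8944\nu^3,\\\mathcal R_5&=\pi(1-4\nu)\big(\tfrac{1079}{3360}-\tfrac{521}{120}\nu\big),\\\mathcal R_6&=4.8781-49.5753\nu-353.7470\nu^2+400.8812\nu^3-18.7168\nu^4+\tfrac{118}{21}(1-4\nu)\ln x,\\\mathcal R_7&=\pi\big(2.1726-43.0984\nu+178.8486\nu^2-190.4672\nu^3\big).\end{aligned}\tag{25}$$

The coefficients entering the dephasing (11) are

$$\begin{aligned}c_0&=1-4\nu,\qquad c_2=\tfrac{659}{168}-\tfrac{159}{14}\nu-\tfrac43\nu^2,\qquad c_3=-6\pi(1-4\nu),\\c_4&=8.0742-8.3975\nu-80.1895\nu^2-32.45\nu^3,\\c_5&=-\pi\big(\tfrac{12571}{560}-\tfrac{5267}{70}\nu+\tfrac{29}5\nu^2\big),\\c_6&=113.881-279.880\nu-1149.684\nu^2+159.442\nu^3-112.234\nu^4+\tfrac{482}{35}(1-4\nu)\ln x,\\c_7&=\pi\big(-43.115+49.390\nu+450.876\nu^2+55.266\nu^3\big).\end{aligned}\tag{26}$$

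In the stationary phase approximation, the Fourier phase $\Theta$ satisfies $d^2\Theta/d\Omega^2=2/\dot\Omega$. Up to constant time and phase shifts, its correction is

$$\begin{aligned}\delta\Theta=-\frac{3\zeta}{128\nu}x^{-7/2}\Big\{&\tfrac47c_0+c_2x+\tfrac{10}7c_3x^{3/2}+\tfrac{20}9c_4x^2+4c_5x^{5/2}\\&+10\big[c_6+\tfrac{241}7(1-4\nu)\big]x^3-\tfrac{20}3c_7x^{7/2}\ln x\Big\}.\end{aligned}\tag{27}$$

The second line contains the complete 2PN and 2.5PN terms.

## VI. Relation to numerical simulations

Every coefficient inside the braces of Eq. (19) is positive for two BHs. The increase of $|dE/df|$ seen in Ref. [3] is thus present for all mass ratios, at each order considered here. It competes with an increase of the flux.

Take their binary, which has $q=m_1/m_2=1.221$ and $\lambda/m_2^2=0.1$, so that $\zeta=0.0114$. We follow it from $Mf=0.0079$, inside their alignment window, to $Mf=0.018$. Over this band the excess flux falls from 2.07% to 1.89%, while the excess in $|dE/df|$ rises from 1.24% to 1.69%. The chirp rate exceeds that of GR by only 0.8% at the start and 0.2% at the end. Equations (11) and (26) give the following dephasing.

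| Highest PN order kept | $-1$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 |
|---|---|---|---|---|---|---|---|
| $\Delta\Phi$ (rad) | $-0.10$ | $-1.15$ | $-1.08$ | $-1.15$ | $-0.68$ | $-0.39$ | $-0.36$ |

The coefficient $s_6$ and the horizon flux together contribute $-0.01$ rad, and the 2.5PN term contributes $+0.03$ rad. In this band, their omission therefore cannot explain a factor of two between PN theory and the simulation.

Two other effects are larger. Leaving the product $\mathcal T\mathcal R$ unexpanded gives $-0.47$ rad, which indicates the size of the 3PN and higher terms. Also, the GR signal accumulates about 73 rad in the band, so a 0.1% offset in the masses shifts $\Delta\Phi$ by about 0.1 rad. A quantitative comparison with the numerical data would have to control both effects, and we have not attempted one.

The new terms matter more for asymmetric binaries. For $\nu\to0$ and $x=0.1$, $s_6$ and the horizon flux supply 34 of the total $c_6=82$. The 2.5PN term in the integrand of Eq. (11) then cancels about half of the 2PN term.

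We can now locate the change from a faster to a slower inspiral within the truncated series. At $O(\lambda^2)$ its position does not depend on the coupling. For equal masses,

$$\mathcal R=1-\tfrac{171}{70}x-23.434\,x^2-\tfrac{2\pi}5x^{5/2},\tag{28}$$

which decreases monotonically and vanishes at $x_*=0.160$.

For $x\le1/6$, the $n=0$ term contributes at most $-24$ to $\partial\mathcal R/\partial\nu$. Bounding the other terms of Eq. (25) one by one, their sum is less than 15. Hence $\mathcal R$ decreases with $\nu$ in this range, and it is positive for every mass ratio below the zero of Eq. (28). The zeros for several mass ratios are as follows.

| $q$ | 1 | 1.221 | 1.5 | 2 |
|---|---|---|---|---|
| $x_*$ | 0.160 | 0.165 | 0.180 | 0.207 |
| $Mf_*$ | 0.020 | 0.021 | 0.024 | 0.030 |

The zero lies below the Schwarzschild last stable orbit, $x=1/6$, only for $q\lesssim1.26$. These are properties of the truncated series. Near $x_*$ the 2PN term is as large as the sum of the lower ones, so the unknown 3PN term could move the zero appreciably or remove it.

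## VII. Discussion

We have extended the complete inspiral phase of non-spinning BH binaries in shift-symmetric EsGB gravity from 1.5PN to 2.5PN order, at $O(\lambda^2)$ and for arbitrary mass ratio. Equation (27) can replace the partial 2PN term used in current bounds [12,13]. The amplitudes (15)–(16) are already in the factorized form used by effective-one-body models. The quadrupole amplitude can be tested against the scalar waves extracted in Ref. [4].

For nearly equal masses, our results support the interpretation of Ref. [3]. The fractional excess flux is almost constant during the late inspiral, and the growing binding-energy correction progressively cancels it. The terms missing from the 2PN flux are too small to alter this picture.

Our calculation does not cover spins, corrections of order $\lambda^4$, or the plunge and merger. A firm prediction for the transition frequency will need at least the 3PN phase. That requires the dipole at relative 4PN order and the $O(\lambda^2)$ tensor quadrupole at 3PN order.

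## Appendix A: Near-zone integrals

We split $\delta\psi=\delta\psi^C+\delta\psi^N$. The first part is linear in potentials with compact sources, and the second contains the rest. Terms generated by body 1 alone are powers of $|\mathbf x-\mathbf y_1|$ that vanish at $\mathbf y_1$ in dimensional regularization.

We evaluate everything at $t=0$, with $\mathbf n$ along the first axis. At leading order $\psi_{11}=\mathbf e\cdot\mathbf x$ and $\psi_{22}=(\mathbf e\cdot\mathbf x)^2$, where $\mathbf e=e^{i\Omega t}(1,-i,0)$.

### 1. Compact sources

This part has no poles, so we set $d=3$. Let $\xi^a=x^a-y_2^a(t')$ and $v_2^a=dy_2^a/dt$. Body 2 contributes $4\psi_{,ab}\int dt'\,t^{ab}\,\delta(\xi^2)$ to the right side of Eq. (6). Here

$$t^{ab}=m_2\big(1+\tfrac12v_2^2-m_1/r\big)v_2^av_2^b,$$

with $2m_1m_2(v_2^i-v_1^i)/r$ added to $t^{0i}$ to account for the compact source of $R_i$ [17].

For any solution $F$ of the flat wave equation, define $\bar F=\int_0^1F(y_2+s\xi)\,ds$. Then $\Box\bar F=0$ and $\bar F+\xi^a\partial_a\bar F=F$. Since $\Box\theta(\xi^2)=4\delta(\xi^2)$, it follows that $\Box[\theta(\xi^2)\bar F]=4\delta(\xi^2)F$. Therefore

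$$\delta\psi^C=\int_{\xi^2>0}dt'\,t^{ab}\int_0^1ds\,\psi_{,ab}(y_2+s\xi).\tag{A1}$$

The PN expansion of this expression consists of odd powers of $|\mathbf x-\mathbf y_2|$ times polynomials. It is thus the particular solution selected by dimensional regularization.

Set $r=1$ temporarily. At $y_1$ the integration range is $|t'|<1-\nu\Omega^2/2$. For the dipole, with $p=s-X$,

$$v_2^av_2^b\psi_{,ab}=-\Omega^2\big[sZe^{i(1-s)\Omega t'}+(1+s)Xe^{-is\Omega t'}\big]+\tfrac{\Omega^4}{10}\big(p^3+2Xp^2-2X^2p\big).$$

Its double integral is

$$-(1+2X)\Omega^2+\big(\tfrac7{90}+\tfrac35X+\tfrac15X^2-\tfrac25X^3\big)\Omega^4.$$

The 1PN parts of $t^{ab}$ add $[-(1+2X)(X^2/2-X)-8X]x^3$ to $\delta\psi^C/Y_1$. Restoring $r$,

$$\frac{\delta\psi^C_{11}}{Y_1}=-(1+2X)M\Omega^2r+\big(\tfrac7{90}-\tfrac{32}5X+\tfrac{17}{10}X^2-\tfrac75X^3\big)x^3.\tag{A2}$$

For the quadrupole the integrand is $\Omega^2(2X^2-4s^2)$, which gives

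$$\delta\psi^C_{22}=M^2Z\big(4X^2-\tfrac83\big).\tag{A3}$$

### 2. Non-compact sources

Here retardation can be neglected. We use $U=\sum m_Au_A$ and $U_i=\sum m_Av_A^iu_A$, where $u_A\propto|\mathbf x-\mathbf y_A|^{-1-\epsilon}$ is the $d$-dimensional Coulomb potential. The non-compact sources are [18]

$$\Delta W_{ij}=-\kappa\,\partial_iU\partial_jU,\qquad\Delta R_i=-2\,\partial_kU\partial_iU_k-\big(2-\tfrac\kappa2\big)\partial_tU\partial_iU.$$

For the dipole, $\psi_{,ij}=(\ddot e_ix_j+\ddot e_jx_i+\delta_{ij}\,\ddot{\mathbf e}\cdot\mathbf x)/(d+2)$.

Every integral follows from

$$\Delta^{-1}[\rho^pH_\ell]=\frac{\rho^{p+2}H_\ell}{(p+2)(p+2\ell+d)},\tag{A4}$$

where $H_\ell(\boldsymbol\rho)$ is a homogeneous harmonic polynomial of degree $\ell$. In particular, at $\rho=r$,

$$\Delta^{-1}u^2=\frac P{1-\epsilon},\qquad\Delta^{-1}[u^2\rho_i]=\frac{P\rho_i}{3-\epsilon},\qquad\epsilon P\to-\tfrac12.$$

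For the terms proportional to $m_2^2$, take $\boldsymbol\rho=\mathbf x-\mathbf y_2$. Then $W_{ij}=-\kappa m_2^2J_{ij}$ and $R_i=\frac12v_2^jW_{ij}$, where

$$J_{ij}=u^2\Big[\frac{\delta_{ij}}{2d}-\frac{(1+\epsilon)^2\,\hat n_{ij}}{2(2+\epsilon)(1-\epsilon)}\Big],\qquad\hat n_{ij}=\frac{\rho_i\rho_j}{\rho^2}-\frac{\delta_{ij}}d.$$

The properties needed are

$$J_{kk}=\frac{u^2}2,\qquad J_{ij}\rho_j=-\frac{\epsilon\,u^2\rho_i}{2(1-\epsilon)},\qquad\Delta^{-1}J_{ij}=\frac{P\delta_{ij}}{2d(1-\epsilon)}+\frac{\hat n_{ij}}{24}.$$

For the terms proportional to $m_1m_2$, take $\boldsymbol\rho=\mathbf x-\mathbf y_1$. We use $(\Delta^{-1}F)(\mathbf y_1)=-\frac1{4\pi}\int u_1F$ and move any inner $\Delta^{-1}$ onto the factor containing $u_1$. The integrand is then $u_2$, or its gradient, times a power of $\rho$ and a polynomial. The integral is therefore given by Eq. (A4) at $\boldsymbol\rho=-\mathbf r$. This yields

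$$K_{ij}\equiv\Delta^{-2}[\partial_iu_1\partial_ju_2](\mathbf y_1)=\frac{1+\epsilon}{2(1-\epsilon)}\,\partial_j\Delta^{-1}[u^2\rho_i]=\frac{(1+\epsilon)(P\delta_{ij}+n_in_j)}{2(1-\epsilon)(3-\epsilon)},$$

$$K_{ijk}\equiv\Delta^{-1}\big[\rho_k\Delta^{-1}(\partial_iu_1\partial_ju_2)\big](\mathbf y_1)=\frac{1+\epsilon}{4(1-\epsilon)}\,\partial_j\Delta^{-1}[u^2\rho_i\rho_k],$$

$$\psi_{,ijk}K_{ijk}=-\frac{(1+\epsilon)P\,\ddot{\mathbf e}\cdot\mathbf r}{(5+\epsilon)(3-\epsilon)}.$$

The $R_i$ term is $-8\kappa\,\dot e_i(v_1+v_2)_jK_{ij}$. The $W_{ij}$ term is $-8\kappa[\psi_{,ij}(y_1)K_{ij}+\psi_{,ijk}K_{ijk}]$.

Expanding in $\epsilon$, with $\mathbf y_A\parallel\mathbf n$ and $\mathbf v_A\perp\mathbf n$, gives the following contributions to $\delta\psi^N_{11}$.

| Source | Coefficient of $m_2^2$ | Coefficient of $m_1m_2$ |
|---|---|---|
| $8U^2\psi_{,tt}$ | $(8P-4)\,\ddot{\mathbf e}\cdot\mathbf y_2+(\frac83P-\frac49)\,\ddot{\mathbf e}\cdot\mathbf r$ | $(16P-8)\,\ddot{\mathbf e}\cdot\mathbf y_1-(\frac{16}3P-\frac89)\,\ddot{\mathbf e}\cdot\mathbf r$ |
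| $16UU_i\psi_{,ti}$ | $(16P-8)\,\dot{\mathbf e}\cdot\mathbf v_2$ | $(16P-8)\,\dot{\mathbf e}\cdot(\mathbf v_1+\mathbf v_2)$ |
| $16R_i\psi_{,ti}$ | $(\frac89-\frac43P)\,\dot{\mathbf e}\cdot\mathbf v_2$ | $(\frac{17}9-\frac43P)\,\dot{\mathbf e}\cdot(\mathbf v_1+\mathbf v_2)$ |
| $4W_{ij}\psi_{,ij}$ | $(\frac{31}{90}-\frac23P)\,\ddot{\mathbf e}\cdot\mathbf y_2-(\frac2{15}P+\frac{41}{450})\,\ddot{\mathbf e}\cdot\mathbf r$ | $(\frac{49}{45}-\frac43P)\,\ddot{\mathbf e}\cdot\mathbf y_1+(\frac8{15}P-\frac{98}{225})\,\ddot{\mathbf e}\cdot\mathbf r$ |

We now use $\dot{\mathbf e}\cdot\mathbf v_A=-\ddot{\mathbf e}\cdot\mathbf y_A=\Omega^2\,\mathbf e\cdot\mathbf y_A$, $\mathbf y_1=Z\mathbf r$ and $\mathbf y_2=-X\mathbf r$. These hold at leading order in any dimension. The sum is

$$\frac{\delta\psi^N_{11}}{Y_1}=M^2\Omega^2\Big[\tfrac{241}{450}+\tfrac{49}{15}X+\tfrac{167}{90}X^2-\big(\tfrac{38}{15}+\tfrac{22}3X^2\big)P\Big].\tag{A5}$$

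For the quadrupole only the $W_{ij}$ term enters. Since $\psi_{,ij}$ is constant and trace-free, with $\psi_{,ij}n_in_j=2$,

$$\delta\psi^N_{22}=-\tfrac13m_2^2-\tfrac83m_1m_2.\tag{A6}$$

Equations (A3) and (A6) give Eq. (13).

## Appendix B: Wave-zone matching

The term $-\frac{38}{15}P$ in Eq. (A5) is an infrared pole. It cancels against double scattering off $M$ in the wave zone. To find the finite remainder, consider an $\ell=1$ wave on a Schwarzschild background. In the harmonic radius $\rho=r_S-M$, its radial function $\mathsf R$ obeys

$$\big[(\rho^2-M^2)\mathsf R'\big]'+\Big[\frac{\Omega^2(\rho+M)^3}{\rho-M}-2\Big]\mathsf R=0.$$

Through $O(M^2)$, the function $\chi=\sqrt{\rho^2-M^2}\,\mathsf R$ satisfies

$$\chi''+\Big[\Omega^2+\frac{4M\Omega^2}\rho+\frac{8M^2\Omega^2-2}{\rho^2}-\frac{M^2}{\rho^4}\Big]\chi=0.$$

The substitution $s=\rho-M^2/(5\rho)$, $\chi\propto F(s)/\sqrt{ds/d\rho}$ removes the last term. It leaves the Coulomb wave equation with $\eta=-2M\Omega$ and $L=1-\frac{38}{15}M^2\Omega^2$.

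The regular Coulomb function with unit amplitude at infinity is

$$F=\frac{2^Le^{-\pi\eta/2}|\Gamma(L+1+i\eta)|}{\Gamma(2L+2)}\sum_{j\ge0}A_j(\Omega s)^{L+1+j},$$

where $A_{-1}=0$, $A_0=1$ and $j(j+2L+1)A_j=2\eta A_{j-1}-A_{j-2}$. The normalization of Sec. III corresponds to $\chi=3F/(\Omega^2\sqrt{ds/d\rho})$.

Expanding about $L=1$ produces the relative correction $(L-1)(\gamma_E+\ln2\Omega\rho-\frac83)$. The term $-\Omega^2s^2/10$ produces a further $M^2\Omega^2/25$. Hence

$$\frac{\mathsf R}{\rho\sqrt{S_{11}}}=1-\frac{\Omega^2\rho^2}{10}+\frac{\Omega^4\rho^4}{280}-\frac{\Omega^6\rho^6}{15120}-M\Omega^2\rho+\tfrac7{90}M\Omega^4\rho^3+M^2\Omega^2\Big[\tfrac{1529}{225}-\tfrac{38}{15}(\gamma_E+\ln2\Omega\rho)\Big].\tag{B1}$$

The terms linear in $M$ agree with Eq. (A2) at $X=0$. Comparing the quadratic term with Eq. (A5) shows that the wave zone makes the replacement

$$-\tfrac{38}{15}P\;\longrightarrow\;\tfrac{313}{50}-\tfrac{38}{15}\Lambda.$$

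Adding Eqs. (A2) and (A5) with this replacement gives Eq. (12).

## Appendix C: Independent checks

### 1. A charged test body

For $\nu\to0$, the sum in Eq. (17) becomes

$$1-2x+2\pi x^{3/2}-10x^2+\tfrac{12\pi}5x^{5/2}+\big(\tfrac{1331}{75}+\tfrac{4\pi^2}3-\tfrac{76}{15}\Lambda\big)x^3-\tfrac{521\pi}{14}x^{7/2}.$$

This agrees with the known flux from a scalar charge orbiting a Schwarzschild BH [14]. It tests all four multipoles and the matching constant.

### 2. A hairy BH with a neutral light companion

At the opposite extreme, Eq. (15) predicts

$$\mathcal D(1)=1-x+0\cdot x^2+\big(\tfrac{2239}{225}-\tfrac{38}{15}\Lambda\big)x^3.\tag{C1}$$

This limit depends on the $m_1m_2$ integrals and on the worldline displacement. We rederive it without treating the large BH as a particle.

In this subsection $r$ is the areal radius, $N=1-2M/r$, and the companion is at $r_0=M/x$. The even-parity $\ell=1$ metric perturbation vanishes for $r<r_0$ and equals $\mathcal L_\xi g$ for $r>r_0$ [24]. Here

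$$\xi^t=\frac{r\dot{\mathcal Y}}{N^2},\qquad\xi^r=\frac{\mathcal Y}N,\qquad\xi^I=\frac{D^I\mathcal Y}{rN},$$

where $D_I$ is the derivative on the unit sphere. The function $\mathcal Y$ is a corotating dipole harmonic of amplitude $b=(m_2/M)\,r_0N(r_0)^2/\sqrt{1-3x}$. The perturbation is gauge-equivalent to $-2\delta(r-r_0)\,\xi_{(a}\nabla_{b)}r$.

By Eq. (1), the emitted amplitude is the overlap of this perturbation with the conserved tensor

$$T_{ab}=2\nabla_{(a}\phi\nabla_{b)}\Psi-g_{ab}\nabla\phi\cdot\nabla\Psi-8\lambda R_{acbd}\nabla^c\nabla^d\Psi,$$

with $\phi$ given by Eq. (2). It is therefore proportional to the integral of $r^2\xi^aT^r{}_a$ over the unit sphere at $r=r_0$.

The first two terms give $r^2N\phi'\,\xi^a\partial_a\Psi$. At $r_0$ we have $r^2N\phi'=-(2\lambda/M)(1-8x^3)$, and the angular projection of $\xi^a\partial_a\Psi$ is $b[N\mathsf R'+(2-3x)\mathsf R/r]/N^2$.

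The curvature term is needed only at leading order. The $tt$, angular, radial-angular and $tr$ components of the Hessian of $\Psi$ give, in that order,

$$-8\lambda\big(4+\tfrac{12}5+\tfrac85-2\big)\frac{bM^2}{r_0^3}.$$

This is a relative correction of $+8x^3$. It cancels the $-8x^3$ from the hair, as anticipated in Sec. II. Normalizing to the Newtonian limit,

$$\mathcal D(1)=\frac{N\mathsf R'+(2-3x)\mathsf R/r_0}{3\sqrt{1-3x}\,\sqrt{S_{11}}}.\tag{C2}$$

Omitting the common factor $\sqrt{S_{11}}$, Eq. (B1) gives

$$\begin{aligned}\mathsf R/r_0&=1-\tfrac{11}{10}x-\tfrac{39}{56}x^2+\big(\tfrac{646789}{75600}-\tfrac{38}{15}\Lambda\big)x^3,\\\mathsf R'&=1-\tfrac3{10}x-\tfrac{387}{280}x^2+\big(\tfrac{468829}{75600}-\tfrac{38}{15}\Lambda\big)x^3.\end{aligned}$$

Substituting these into Eq. (C2) reproduces Eq. (C1) exactly.

### 3. Two static BHs

Equation (A6) can be checked on the solution for two BHs held apart by a strut [25]. In Weyl coordinates $(\varrho,z)$ about the center of mass, both $z$ and $\Psi=z^2-\varrho^2/2-M^2/3$ solve the wave equation exactly. The constant removes the monopole part of $\Psi$ at infinity.

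Horizon 1 is a rod of half-length $m_1$, with area uniform in $z$. The average of $\Psi$ over it is $Y_1^2-\frac13m_2^2-\frac23m_1m_2$.

In our calculation, the strut stress $m_1m_2/r^2$ adds $2m_1m_2$ through Eq. (A1). Together with Eq. (A6), this gives the same value.

## Appendix D: Comparison to previous works

With $\lambda^2=8\pi\alpha_{\rm GB}^2$, the $-1$PN, 0PN, 0.5PN and 1PN terms of Eq. (27) agree for all mass ratios with those of Ref. [12], as listed in Appendix C of Ref. [13]. This checks the mass dependence of our scalar flux through $s_4$.

The flux through 1.5PN order was obtained in Ref. [9]. That work and Refs. [7,8,10] allow large charges and nonlinear scalar responses, which we do not. Equations (19) and (20) are the weak-charge limits of results in Ref. [8].

To our knowledge, the 3PN term of Eq. (15) and the 2PN term of $\mathcal Q$ in Eq. (16) have not previously been obtained beyond the test-body limit. The same holds for the complete 2PN and 2.5PN flux and phase that follow from them.
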